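\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Iso}{\operatorname{Isom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Symmetric rigidity of large gain graphs in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No combinatorial characterisation of forced-symmetric rigidity in $\R^d$ is known when $d\geq 3$. We show that counting nevertheless gives the exact answer for typical large quotient graphs, in every dimension. For every group of isometries, finite or infinite, and every gain graph, we determine the rank of the orbit rigidity matrix of almost every simple $n$-fold cover. This characterises the gain graphs that have arbitrarily large symmetrically rigid covers. For every finite point group and $d\geq3$, we prove that almost every simple quotient graph satisfying the necessary count is symmetrically rigid for all but an exponentially small proportion of its gain maps. Both results follow from a structure theorem. Outside a superexponentially small set of quotient graphs, and for all gain maps with values in a given finite set, every circuit consists of boundedly many rigid bodies and a small remainder.
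\end{abstract}

\section{Introduction}

A bar-joint framework in $\R^d$ that is invariant under a group $\Gamma$ of isometries is \emph{$\Gamma$-symmetrically rigid} if its only symmetry-preserving infinitesimal flexes are trivial. When $\Gamma$ acts freely, such a framework is recorded by a \emph{gain graph}: the quotient graph, with an element of $\Gamma$ attached to each directed edge. If the joints are as generic as the symmetry permits, then symmetric rigidity is a property of the gain graph, and is decided by the rank of the orbit rigidity matrix \cite{SW}. The basic problem is to read off this rank from the gain graph.

In the plane, Maxwell-type counts solve the problem for many groups \cite{Ber,EKS,JKT,MT}. For $d\geq3$ the counts remain necessary, but they are not sufficient even when $\Gamma$ is trivial. Dewar, Grasegger, Kastis and Nixon \cite{DGKN}, following the work of Borcea and Streinu \cite{BS} on periodic frameworks, therefore asked a weaker question: which multigraphs have \emph{some} rigid gain map? They answered it for plane point groups and for several families of large groups in higher dimensions. They also studied the probability $\mathbb P(G,\Gamma)$ that a random gain map on $G$ is rigid, for finite $\Gamma$. It was at least $0.96$ in all their computations, yet they constructed graphs for which it is arbitrarily close to $0$.

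In this article we show that the counts are typically sufficient, with no error term, in every dimension. Our first result (Theorem~\ref{t:cover}) applies to every group $\Gamma\leq\Iso(\R^d)$ and every gain graph, with its gains prescribed. It gives the exact rank of the orbit rigidity matrix for almost all simple $n$-fold covers of the gain graph, and no cover has larger rank. We deduce a combinatorial characterisation of the gain graphs that have arbitrarily large rigid covers (Corollary~\ref{c:cover}). Our second result (Theorem~\ref{t:tight}) concerns a finite point group in dimension $d\geq3$. For almost every simple graph $G$ on $n$ vertices that satisfies the necessary count, every flexible gain map is close to one with values in a proper subgroup on a large part of $G$, and $\mathbb P(G,\Gamma)\geq1-e^{-cn}$. We do not obtain a characterisation that is valid for each individual gain graph.

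The closest earlier work concerns random graphs without symmetry. Lew, Nevo, Peled and Raz \cite{LNPR} found the threshold for rigidity in $\R^d$, and we borrow their idea that a dense closure contains a large rigid body. Peled \cite{Pel} computed the rank of sparse random graphs up to an error $o(n)$, and proved independence below the orientability threshold. Krivelevich, Lew and Michaeli conjectured that random $2d$-regular graphs are rigid \cite{KLM1}, and proved rigidity for degree at least $501d$ \cite{KLM2}. Gruda and Peled \cite{GP} recently found the asymptotic number and typical structure of minimally rigid graphs, so the interest of Theorem~\ref{t:tight} lies in non-trivial groups.

Both of our results come from Theorem~\ref{t:structure}, whose exceptional set is small enough to allow a union bound over all gain maps. The idea is as follows. By an observation of Connelly \cite{Con}, each flex of a generic circuit is in equilibrium with its stress. At a vertex of degree at most $2d$ this is a non-trivial algebraic condition on the flex. These additional conditions allow a linear number of edges to be recovered cheaply from the others, unless those edges lie inside large rigid bodies. So there are very few circuits without large bodies. The use of B\'ezout's inequality for this kind of counting is in the spirit of \cite{KL,RBG}.

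The article is organised as follows. Section~\ref{s:back} contains the definitions and three lemmas on flexes. The structure theorem is proved in Section~\ref{s:structure}. We apply it to covers in Section~\ref{s:cover}, and to the probability of a rigid gain assignment in Section~\ref{s:prob}.

\section{Gain graphs and their flexes}\label{s:back}

Fix $d\geq2$ and a group $\Gamma\leq\Iso(\R^d)$, and write $\gamma_\ell$ for the linear part of $\gamma\in\Gamma$. A \emph{gain graph} is a finite multigraph $G=(V,E)$ whose edges are written $(a,b,\gamma)$, where $a,b\in V$ and $\gamma\in\Gamma$ is the \emph{gain}. We identify $(a,b,\gamma)$ with $(b,a,\gamma^{-1})$. The gain graph is \emph{simple} if its underlying multigraph has no loops or parallel edges. All gains will lie in a fixed finite set $\Sigma=\Sigma^{-1}\subseteq\Gamma$. We write $i(X)$ for the number of edges with both ends in $X\subseteq V$, and $V(F)$ for the set of ends of edges in $F\subseteq E$.

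Let $\mathbb F$ be the field generated by the coefficients of the elements of $\Sigma$. For each vertex set we fix a placement $p:V\to\R^d$ that is \emph{generic}, meaning that its coordinates are algebraically independent over $\mathbb F$. The row of the orbit rigidity matrix for $e=(a,b,\gamma)$ is the linear functional
\[
s_e(u)=\langle p_a-\gamma p_b,\;u_a-\gamma_\ell u_b\rangle .
\]
We let $u$ range over $(\C^d)^V$ and extend the inner product bilinearly; this changes no ranks. For $F\subseteq E$, the space of \emph{flexes} of $F$ is $M(F)=\{u:s_e(u)=0\text{ for all }e\in F\}$, and $\rank F=d|V|-\dim M(F)$. A \emph{circuit} is a minimal set of edges with linearly dependent rows. In a simple gain graph, any $d$ of the vectors $p_a-\gamma p_b$ at a vertex $a$ are independent, so every circuit has minimum degree at least $d+1$.

A \emph{Killing field} is a map $\xi(x)=Ax+t$ with $A$ skew-symmetric. These form a space of dimension $D=\binom{d+1}2$, on which $\Gamma$ acts by $(\gamma\xi)(\gamma x)=\gamma_\ell\xi(x)$. Two distinct Killing fields agree at no more than $d-1$ of the points $p_v$. Let $k(\Gamma)$ be the dimension of the space of $\Gamma$-invariant Killing fields. Each such field gives a \emph{trivial} flex $u_v=\xi(p_v)$. A gain graph with more than $d$ vertices is \emph{$\Gamma$-symmetrically rigid}, or just \emph{rigid}, if its rank is $d|V|-k(\Gamma)$.

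We say that $u$ is \emph{degenerate} at a vertex $w$ of $F$ if the vectors
\[
(p_w-\gamma p_b,\;u_w-\gamma_\ell u_b)\in\C^{2d},\qquad (w,b,\gamma)\in F,
\]
are linearly dependent. The following is Connelly's observation \cite{Con}, in the symmetric setting.

\begin{lemma}\label{l:deg}
Every flex of a circuit in a simple gain graph is degenerate at every vertex of the circuit.
\end{lemma}

\begin{proof}
There are non-zero rational functions $\omega_e$ of $p$ such that $\sum_e\omega_es_e(u)=0$ identically in $p$ and $u$. Differentiating with respect to $u_w$ gives $\sum\omega_e(p_w-\gamma p_b)=0$, where the sum is over the edges $e=(w,b,\gamma)$. Now differentiate with respect to $p_w$ and evaluate at a flex $u$. The terms containing derivatives of the $\omega_e$ vanish, leaving $\sum\omega_e(u_w-\gamma_\ell u_b)=0$.
\end{proof}

Call a simple graph on $n\geq4/\rho$ vertices \emph{$\rho$-thin} if $i(X)\leq1.1|X|$ whenever $|X|\leq\rho n$. Every circuit in such a graph has more than $\rho n$ vertices. The next lemma is what turns approximate statements into exact ones.

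\begin{lemma}\label{l:support}
Let $F$ be a set of edges in a $\rho$-thin gain graph on $n$ vertices. Let $u$ be a flex of $F$ whose support $U$ satisfies $0<|U|\leq\rho n$. Then no circuit in $F$ meets $U$, and fewer than $d|U|$ edges of $F$ meet $U$.
\end{lemma}

\begin{proof}
Restrict the rows of the edges of $F$ that meet $U$ to the columns of $U$. This matrix has $u$ in its kernel, so both conclusions follow if its rows are independent. Suppose that $C$ is a minimal dependent set of these rows, and put $U'=U\cap V(C)$.

Each $w\in U'$ has degree at least $d+1$ in $C$. Since $u_w\neq0$, it has at most $d-1$ neighbours outside $U$. So the graph $C[U']$ has minimum degree at least $2$, and thinness gives $\sum(\deg-2)\leq0.2|U'|$ in this graph. Its vertices of degree at least $3$ and their neighbours therefore number at most $0.8|U'|$. Hence some $w\in U'$ and its two neighbours $v,v'$ all have degree $2$ in $C[U']$. Each of these three vertices has exactly $d-1$ neighbours outside $U$ in $C$, and $w$ has degree $d+1$ in $C$.

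Let $(x_i,y_i)$, $0\leq i\leq d$, be the pairs $(\gamma p_b,\gamma_\ell u_b)$ for $(w,b,\gamma)\in C$. Deleting $w$ from $C$ lowers the rank of the restricted matrix by exactly $d$. So every flex of $C-w$ supported on $U-w$ extends to $w$. This remains true when $p_w$ is replaced by a point $x$ that is generic over $\mathbb F(p,u)$. Thus there is $y$ with $\langle x-x_i,y-y_i\rangle=0$ for all $i$. Write $x=\sum\lambda_ix_i$ with $\sum\lambda_i=1$. Summing the equations with weights $\lambda_i$ gives
\[
\sum_{i<j}\lambda_i\lambda_j\langle x_i-x_j,y_i-y_j\rangle=0 .
\]
As $x$ is generic, $\langle x_i-x_j,y_i-y_j\rangle=0$ for all $i,j$.

Let $z\notin U$ be a neighbour of $w$ in $C$. We have shown that $u_v$ is orthogonal to $p_v-\gamma p_z$ for some product $\gamma$ of two gains. If $z$ is not adjacent to $v$, then $u_v$ is orthogonal to $d$ independent vectors, contradicting $v\in U$. So $z$ is adjacent to $v$, and likewise to $v'$. Now $\{w,v,v',z\}$ spans five edges, contradicting thinness.
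\end{proof}

Let $V=[n]$, and let $\mathcal E_n$ be the set of all possible edges $(a,b,\gamma)$ with $a\neq b$ and $\gamma\in\Sigma$. For $u\in(\C^d)^V$ and a Killing field $\xi$, put $X_u(\xi)=\{v:u_v=\xi(p_v)\}$. This set is a \emph{$\delta$-body} of $u$ if it has at least $\delta n$ elements. Distinct bodies share at most $d-1$ vertices, so for large $n$ there are at most $2/\delta$ of them. An edge $(a,b,\gamma)$ is \emph{$\delta$-internal} for $u$ if there is a $\xi$ such that $X_u(\gamma\xi)$ and $X_u(\xi)$ are $\delta$-bodies containing $a$ and $b$ respectively. The vectors $u$ for which a given edge is $\delta$-internal form a finite union of linear subspaces.

For an irreducible variety $Y\subseteq(\C^d)^V$, let $A_\delta(Y)$ be the set of $e\in\mathcal E_n$ such that $s_e$ vanishes on $Y$, but $e$ fails to be $\delta$-internal for some point of $Y$.

\begin{lemma}\label{l:dense}
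For each $\theta>0$ there is $\delta>0$ such that $|A_\delta(Y)|\leq\theta n^2$ for all large $n$ and all irreducible $Y$.
\end{lemma}

\begin{proof}
By irreducibility, there is a point $u\in Y$ for which no edge of $A_\delta(Y)$ is $\delta$-internal. Orient the edges of $A_\delta(Y)$ arbitrarily. Call $(a,b,\gamma)$ \emph{covered} if there is a $\delta_1$-body $X_u(\xi)$ containing $b$ with $a\in X_u(\gamma\xi)$.

Suppose that $\theta n^2/2$ of the edges are not covered. Then $\theta n^2/(2|\Sigma|)$ of those have the same gain $\gamma$. By convexity, if $\delta_1$ is small in terms of $\theta$, they contain a complete bipartite graph with $d+1$ tails and at least $\delta_1n$ heads. The generic complete bipartite framework $K_{r,s}$ is infinitesimally rigid in $\R^d$ when $r,s\geq d+1$ and $r+s\geq\binom{d+2}2$ \cite{BR,Whi}. So a single Killing field gives the velocities $u_a$ at the points $p_a$ for the tails, and $\gamma_\ell u_b$ at the points $\gamma p_b$ for the heads. These edges are therefore covered, a contradiction.

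Take $\delta\leq\delta_1$. A covered edge that is not $\delta$-internal has $|X_u(\gamma\xi)|<\delta n$. There are at most $|\Sigma|(2/\delta_1)\delta n^2$ such edges, which is at most $\theta n^2/2$ for small $\delta$.
\end{proof}

\section{Circuits in large gain graphs}\label{s:structure}

The number of graphs with $n$ vertices and $m=\Theta(n)$ edges is $n^me^{O(n)}$. As $K$ is arbitrary in the next theorem, its exceptional graphs form a superexponentially small proportion of these.

\begin{theorem}\label{t:structure}
Let $c,K,\eps>0$. There is a constant $R$ such that, for all large $n$ and all $m\leq cn$, all but at most $e^{-Kn}n^m$ simple graphs on $[n]$ with $m$ edges have the following property. For every gain map with values in $\Sigma$ and every edge set $F$, there are a set $S\subseteq V(F)$, a partition of $S$ into at most $R$ parts, and a set $I\subseteq F$ of edges with both ends in $S$, such that:
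\begin{enumerate}[(i)]
\item for every flex $u$ of $F$ there are Killing fields $\xi_v$, $v\in S$, constant on each part, with $u_v=\xi_v(p_v)$ for all $v\in S$ and $\xi_a=\gamma\xi_b$ for all $(a,b,\gamma)\in I$;
\item $|I|\geq d|S|-\eps n$ and $|F\setminus I|\leq d|V(F)\setminus S|+\eps n$;
\item if $F$ is a circuit, then $|V(F)\setminus S|\leq\eps n$.
\end{enumerate}
\end{theorem}

All of our counting is done by the following lemma.

\begin{lemma}\label{l:count}
For all $\eta,K_0,K_1>0$ there is $\theta>0$ with the following property. Suppose that to each $G'\subseteq\mathcal E_n$ we assign a list of at most $e^{K_0n}$ subsets of $\mathcal E_n$, each of size at most $\theta n^2$. Then at most $e^{-K_1n}n^m$ sets $G\subseteq\mathcal E_n$ of size $m$ contain a set $T$ of $\lceil\eta n\rceil$ edges that lies in a member of the list of $G\setminus T$.
\end{lemma}

\begin{proof}
Put $t=\lceil\eta n\rceil$. There are at most $(|\Sigma|n^2)^{m-t}/(m-t)!\leq n^{m-t}e^{|\Sigma|n}$ choices for $G\setminus T$. There are then at most $e^{K_0n}(e\theta n^2/t)^t\leq e^{K_0n}n^t(e\theta/\eta)^t$ choices for $T$. Now take $\theta$ small.
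\end{proof}

We also need B\'ezout's inequality in the following form \cite{Hei}. If $Z\subseteq\C^N$ is defined by polynomials of degree at most $r$, then the degrees of its irreducible components sum to at most $r^N$. If a hyperplane does not contain an irreducible variety $Y$, then the components of their intersection have dimension $\dim Y-1$, and their degrees sum to at most $\deg Y$.

\begin{proof}[Proof of Theorem~\ref{t:structure}]
It suffices to bound the number of simple gain graphs $G\subseteq\mathcal E_n$ that fail the conclusion. We discard a bounded number of families of gain graphs, each by Lemma~\ref{l:count} with $K_1=K+1$, and prove the conclusion for the rest. Put $\eta=\eps/(40d)$.

\smallskip\noindent\emph{Step 1: large degrees.}
The vertices of degree greater than $\Delta$ form a set of size at most $2cn/\Delta$, and at most $2c|\Sigma|n^2/\Delta$ members of $\mathcal E_n$ meet such a set. There are at most $2^n$ such sets. So we can fix a large constant $\Delta\geq2d$, and discard all $G$ in which more than $\eta n$ edges meet a vertex of degree greater than $\Delta$.

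\smallskip\noindent\emph{Step 2: bodies.}
Let $J=\lceil c/\eta\rceil$. We use constants $\delta_0>\delta_1>\dots>\delta_J$. The constant $\delta_0$ is chosen in Step 3, independently of the others, and each $\delta_{j+1}$ is small in terms of $\delta_j$.

Given $F$, choose $u\in M(F)$ such that every subspace defined over $\mathbb F(p)$ that contains $u$ contains $M(F)$. Let $I_j$ be the set of edges of $F$ that are $\delta_j$-internal for $u$. These sets increase with $j$, so we can fix $j<J$ with $|I_{j+1}\setminus I_j|\leq\eta n$. Let $S$ be the union of the $\delta_j$-bodies of $u$. Let $L_0$ be the space of vectors that agree with some Killing field on each of these bodies. Then $M(F)\subseteq L_0$. In particular $S\subseteq V(F)$, because any vector supported at a single vertex outside $V(F)$ is a flex. Put $U=V(F)\setminus S$.

Let $F_0\subseteq F\setminus I_j$ be a maximal set whose rows are independent on $L_0$, and put $L=L_0\cap M(F_0)$. We claim that, after discarding, we may assume
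\begin{equation}\label{e:null}
|F\setminus(I_j\cup F_0)|\leq2\eta n+1 .
\end{equation}
If this fails, choose $\lceil\eta n\rceil$ edges $T\subseteq F\setminus(I_{j+1}\cup F_0)$. Their rows vanish on $L$, and $u\in L$, so $T\subseteq A_{\delta_{j+1}}(L)$. The space $L$ is determined by at most $2/\delta_j$ vertex sets and by $F_0\subseteq G\setminus T$. Given $G\setminus T$, it therefore has at most $e^{K_0n}$ possible values, where $K_0$ depends only on $c$ and $\delta_j$. The claim follows from Lemmas~\ref{l:dense} and~\ref{l:count} when $\delta_{j+1}$ is small enough.

On $L_0$, the velocities at $S$ depend on only $O(1)$ parameters. This has three consequences. First, $|F_0|\leq d|U|+O(1)$, so
\begin{equation}\label{e:out}
|F\setminus I_j|\leq d|U|+3\eta n .
\end{equation}
Second, $|F|\geq\rank F\geq dn-\dim L\geq d|S|+|F_0|-O(1)$, so
\begin{equation}\label{e:in}
|I_j|\geq d|S|-3\eta n .
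\end{equation}
Third, let $U_1$ be the set of vertices in $U$ with more than $d$ neighbours in $S$. At least $(d+1)|U_1|$ edges join $U_1$ to $S$. None of them is in $I_j$, and at most $d|U_1|+O(1)$ are in $F_0$. So $|U_1|\leq3\eta n$ by \eqref{e:null}.

\smallskip\noindent\emph{Step 3: circuits.}
Suppose that $F$ is a circuit and $|U|>\eps n/2$. We show that $G$ can be discarded. Degrees and neighbourhoods are taken in $F$.

By \eqref{e:out}, the degrees of the vertices in $U$ sum to at most $2d|U|+6\eta n$. So at least $(|U|-6\eta n)/(2d+1)\geq5\eta n$ of them have degree at most $2d$. At least $\eta n$ of these lie outside $U_1$ and have no neighbour of degree greater than $\Delta$. Among those we greedily choose a set $W$ whose closed neighbourhoods $N[w]$ are pairwise disjoint, with $|W|\geq\eta'n$, where $\eta'=\eta/((2d+1)(\Delta+1))$.

Put $U_w=N[w]\cap U$. Let $T$ be the set of edges of $F$ that meet some $U_w$ but do not meet $W$. Each edge of $T$ has an end outside $S$, so it is not $\delta_0$-internal for $u$. Define
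\[
Z=\{u'\in M(F\setminus T):u'\text{ is degenerate at every }w\in W\}.
\]
By Lemma~\ref{l:deg}, $M(F)\subseteq Z$. We claim that
\begin{equation}\label{e:dim}
\dim Z\leq\dim M(F\setminus T)-|W|\leq\dim M(F)+|T|-|W| .
\end{equation}

Only the first inequality needs proof. Fix any velocities outside $\bigcup_w U_w$ that satisfy the equations of the edges avoiding this set. For each $w$, the edges at $w$ impose independent equations on the velocities in $U_w$, because $w$ has at most $d$ neighbours in $S$. So the extensions to a flex of $F\setminus T$ form a product of affine spaces $Q_w$, whose dimensions do not depend on the fixed velocities. It is enough to find in each $Q_w$ a point that is not degenerate at $w$.

For $(w,b,\gamma)\in F$, put $x_b=p_w-\gamma p_b$ and $y_b=u'_w-\gamma_\ell u'_b$. List the neighbours of $w$ with those in $S$ first, and choose admissible velocities for $w$ and its first $d$ neighbours. Let $\Phi$ be the linear map with $\Phi x_b=y_b$ for these $d$ neighbours. The remaining neighbours lie in $U_w$, so for them $y_b\in x_b^\perp$ may be chosen freely. There are at most $d$ of them, and their hyperplanes $x_b^\perp$ are distinct. By Rado's theorem we can choose independent vectors $z_b\in x_b^\perp$. If $y_b=\lambda z_b$ with $\lambda$ large, then the vectors $y_b-\Phi x_b$ are independent. Hence all the pairs $(x_b,y_b)$ are independent, which proves \eqref{e:dim}.

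Start with an irreducible component $Y$ of $Z$ containing $M(F)$, and go through $T$ in a fixed ordering of $\mathcal E_n$. Whenever $s_e$ does not vanish on the current $Y$, put $e$ in a set $T_1$, and replace $Y$ by a component of $Y\cap\{s_e=0\}$ containing $M(F)$. Each replacement lowers the dimension by one, so $|T\setminus T_1|\geq|W|$ by \eqref{e:dim}. Choose $\lceil\eta'n\rceil$ edges $T'\subseteq T\setminus T_1$. The final variety $Y$ contains $u$, so $T'\subseteq A_{\delta_0}(Y)$.

Given $G\setminus T'$, there are at most $4^{cn}2^n$ choices for $F\setminus T$, $T_1$ and $W$. These determine $Z$ and the sequence of hyperplanes. The variety $Z$ is defined by linear equations and minors of order at most $2d$. By B\'ezout's inequality there are therefore at most $(2d)^{dn}$ choices for the sequence of components. So $Y$ has at most $e^{K_0n}$ possible values, where $K_0$ depends only on $c$ and $d$. By Lemmas~\ref{l:dense} and~\ref{l:count}, we can discard $G$ if $\delta_0$ is small enough.

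\smallskip\noindent\emph{Step 4: the partition.}
Remove from $S$ the $O(1)$ vertices that lie in two bodies, and partition the rest according to the bodies. Let $I$ be $I_j$ without the edges meeting a removed vertex. By Step 1 we lose at most $\eta n+O(1)$ edges. Now (ii) follows from \eqref{e:out} and \eqref{e:in}, and (iii) follows from Step 3. The vectors satisfying the condition in (i) form a subspace defined over $\mathbb F(p)$. It contains $u$, and hence all of $M(F)$.
\end{proof}

\section{Covers of gain graphs}\label{s:cover}

Let $G=(V,E)$ be any gain graph; loops and parallel edges are allowed. An \emph{$n$-fold cover} $H$ of $G$ is given by a permutation $\pi_e$ of $[n]$ for each edge $e=(a,b,\gamma)$. It is the gain graph on $V\times[n]$ with the edges $((a,i),(b,\pi_e(i)),\gamma)$. The sets $\{a\}\times[n]$ are its \emph{fibres}, and $H_B$ denotes the part of $H$ over a subgraph $B$ of $G$. We say that \emph{almost all} simple covers have a property if the proportion that do tends to $1$ as $n\to\infty$.

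For a connected subgraph $B$, let $\mathcal K(B)$ be the space of families of Killing fields $(\xi_a)_{a\in V(B)}$ with $\xi_a=\gamma\xi_b$ for every edge $(a,b,\gamma)$ of $B$. Put $k(B)=\dim\mathcal K(B)$. This equals $k(\Lambda)$, where $\Lambda$ is the group of gains of closed walks at any one vertex of $B$.

In this section a multigraph is \emph{$(d,0)$-sparse} if $i(X)\leq d|X|$ for every vertex set $X$, and \emph{$(d,0)$-tight} if in addition it has $d$ times as many edges as vertices. The sparse edge sets are the independent sets of a matroid. A \emph{core} of $G$ is a subgraph $B$ of one of two types:
\begin{enumerate}[(1)]
\item a minimal non-empty $(d,0)$-tight subgraph; or
\item a circuit of this matroid, so that $|E(B)|=d|V(B)|+1$.
\end{enumerate}
Cores are connected. Let $B_1,\dots,B_s$ be the components of the union of all cores. Let $P$ be the set of their vertices, and $E_1$ the set of edges that lie in no core.

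\begin{theorem}\label{t:cover}
Let $d\geq2$, let $\Gamma\leq\Iso(\R^d)$, and let $G$ be a $\Gamma$-gain graph. Every $n$-fold cover $H$ of $G$ with $n\geq d$ satisfies
\[
\rank H\leq n\big(d|P|+|E_1|\big)-\sum_{i=1}^sk(B_i),
\]
and equality holds for almost all simple covers.
\end{theorem}

The inequality is immediate. Each element of $\mathcal K(B_i)$ gives a flex $u_{(a,j)}=\xi_a(p_{(a,j)})$ of $H_{B_i}$, so $\rank H_{B_i}\leq dn|V(B_i)|-k(B_i)$. To prove equality we begin with some properties of random covers. Put $N=n|V|$.

\begin{lemma}\label{l:random}
There is $\rho>0$ such that almost all simple covers of $G$ are $\rho$-thin. For each fixed $\eps>0$, almost all simple covers satisfy the conclusion of Theorem~\ref{t:structure}, with $N$ in place of $n$.
\end{lemma}

\begin{proof}
Choose the permutations independently and uniformly. By the method of moments, the numbers of loops and of pairs of parallel edges converge jointly to independent Poisson variables. So the cover is simple with probability bounded away from $0$, and it is enough to show that the bad events have probability $o(1)$ in this model.

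Any $l\leq n/2$ prescribed edges appear with probability at most $(2/n)^l$. The expected number of $j$-sets spanning more than $1.1j$ edges is therefore at most $(C(j/n)^{0.1})^j$ for $j\leq\rho N$, where $C$ depends only on $G$. For small $\rho$ the sum over $j$ tends to $0$. For the second statement, put $m=n|E|$. There are $n!^{|E|}=N^me^{-O(N)}$ choices of permutations, and each simple graph arises from at most $(2|E|)^m$ of them. Now take $K$ large in Theorem~\ref{t:structure}.
\end{proof}

Given Killing fields $\xi_v$ for $v\in S\subseteq V(H)$, call an edge $(v,w,\gamma)$ \emph{consistent} if $v,w\in S$ and $\xi_v=\gamma\xi_w$.

\begin{lemma}\label{l:mix}
Let $B$ be a core and $\alpha,\eta>0$. There is $\eps>0$ such that the following holds for almost all simple covers. Suppose that fields $\xi_v$ are given on $S\subseteq V(H_B)$, that at most $\eps n$ edges of $H_B$ meeting $S$ are inconsistent, and that $\xi_v$ is constant on $\alpha n$ vertices of some fibre. Then there is $(\xi_a)\in\mathcal K(B)$ such that, for each $a\in V(B)$, we have $\xi_v=\xi_a$ for at least $(1-\eta)n$ vertices $v$ over $a$.
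\end{lemma}

\begin{proof}
Let $X(a,\xi)$ be the set of $v\in S$ over $a$ with $\xi_v=\xi$. Form a graph on the pairs $(a,\xi)$ by joining $(a,\gamma\xi)$ to $(b,\xi)$ for each edge $(a,b,\gamma)$ of $B$. The sets belonging to adjacent pairs differ in size by at most $\eps n$.

Start from a pair whose set has size $xn\geq\alpha n$, and put $q=\lceil2|V|/\alpha\rceil$. If $q\eps<\alpha/2$, then all pairs within distance $q$ have disjoint sets of size greater than $\alpha n/2$. So there are fewer than $q$ of them, and they form a whole component. This component is a cover of $B$, say $r$-fold, and its sets have size $(x\pm q\eps)n$.

Colour each fibre with these $r$ sets, using one more colour for the remaining vertices. Let $h$ be the entropy of the colour proportions in one fibre, and let $o_\eps$ denote a quantity that tends to $0$ with $\eps$. There are boundedly many $r$-fold covers of $B$ with $r<q$. For given colour proportions there are at most $e^{(|V(B)|h+o_\eps)n}$ colourings. For each edge of $B$, a random permutation matches the colours in the prescribed way, with at most $\eps n$ errors, with probability at most $e^{(-h+o_\eps)n}$. Since $|E(B)|\geq2|V(B)|$, a union bound shows that $h=o_\eps$ for every such colouring in almost all covers. As $x\geq\alpha$, this forces $r=1$ and $x\geq1-o_\eps$. A component with $r=1$ is an element of $\mathcal K(B)$.
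\end{proof}

We shall use a simple inequality. Let $S\subseteq V(H_B)$ have $s_a$ vertices over $a$. Then
\begin{equation}\label{e:level}
i_{H_B}(S)\leq\sum_{ab\in E(B)}\min(s_a,s_b)=\sum_{t=1}^n i_B(\{a:s_a\geq t\}).
\end{equation}
This holds for any subgraph $B$. For cores of types (1) and (2) it gives, respectively,
\begin{equation}\label{e:types}
i_{H_B}(S)\leq d|S|-(\max s_a-\min s_a),\qquad i_{H_B}(S)\leq d|S|+\min s_a .
\end{equation}

\begin{lemma}\label{l:core}
For almost all simple covers $H$ and every core $B$, each flex of $H_B$ is given on $V(H_B)$ by an element of $\mathcal K(B)$.
\end{lemma}

\begin{proof}
If $B$ has type (1) and $H_B$ is independent, then its flexes vanish on $V(H_B)$. Otherwise let $F$ be a circuit in $H_B$ for type (1), and let $F=E(H_B)$ for type (2). Apply Theorem~\ref{t:structure} to $F$ with a small parameter $\eps$. We first show that
\begin{equation}\label{e:core}
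|S|=\Omega(n),\qquad|V(F)\setminus S|=O(\eps n),\qquad O(\eps n)\text{ edges of $H_B$ meeting $S$ lie outside }I,
\end{equation}
where the implied constants depend only on $G$ and $d$.

For type (1), thinness gives $|V(F)|>\rho N$, so the first two assertions follow from part (iii) of the theorem. By part (ii) and \eqref{e:types}, the $s_a$ differ by at most $\eps N$. The degrees in $H_B$ of the vertices of $S$ therefore sum to at most $2d|S|+O(\eps n)$, while $|I|\geq d|S|-\eps N$. This gives the third assertion. For type (2), we have $|F|=d|V(F)|+n$, so part (ii) gives $|I|\geq d|S|+n-\eps N$. Then $\min s_a\geq n-\eps N$ by \eqref{e:types}, and all three assertions follow from part (ii).

Let $u$ be a flex of $H_B$. Applying the above with one fixed small value of $\eps$, we find that $u$ agrees with a Killing field $\xi$ on $2\alpha n$ vertices of $V(F)$ in one fibre, for some constant $\alpha>0$. Now apply it again with $\eps$ much smaller than $\alpha$, and take the fields $\xi_v$ given by part (i). These take boundedly many values, and each value other than $\xi$ agrees with $\xi$ at fewer than $d$ vertices. So $\xi_v=\xi$ on at least $\alpha n$ vertices of that fibre.

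By \eqref{e:core} we may apply Lemma~\ref{l:mix} with $\eta=\rho$. After subtracting the flex given by an element of $\mathcal K(B)$, the restriction of $u$ to $V(H_B)$ has support $U$ with $|U|\leq\rho N$. Applying \eqref{e:types} to the complement of $U$ shows that at least $d|U|$ edges of $H_B$ meet $U$. Hence $U=\emptyset$ by Lemma~\ref{l:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
If two cores share a vertex, then the fields given by Lemma~\ref{l:core} agree on its fibre, and so are equal. Hence $\rank H_{B_i}=dn|V(B_i)|-k(B_i)$ for each $i$. It remains to show that no circuit of $H$ contains an edge over $E_1$.

In the $(d,0)$-sparsity matroid of $G$, each core $B$ has rank $d|V(B)|$, so the union of the cores has rank $d|P|$. The edges of $E_1$ are coloops. So for $X\subseteq V\setminus P$, at most $d|X|$ edges of $E_1$ have both ends in $P\cup X$. Also $i(X)\leq d|X|-1$ if $X\neq\emptyset$, since otherwise $X$ would contain a core. Put $\tilde P=P\times[n]$. By \eqref{e:level}, each set $U\subseteq V(H)\setminus\tilde P$ has the following properties:
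\begin{enumerate}[(a)]
\item at most $d|U|$ edges over $E_1$ have both ends in $\tilde P\cup U$;
\item $i_H(U)\leq(d-1/|V|)|U|$.
\end{enumerate}

Suppose that a circuit $C$ contains an edge over $E_1$, and put $U=V(C)\setminus\tilde P$. By (a), $U$ is non-empty and at most $d|U|$ edges of $C$ meet it. The rows of these edges are dependent when restricted to the columns of $U$. So $C$ has a non-zero flex $u$ supported in $U$.

Apply Theorem~\ref{t:structure} to $C$ and $u$, and let $S_1=\{v\in S:\xi_v\neq0\}$. No edge of $I$ joins $S_1$ to $S\setminus S_1$. As $C$ is a circuit, it has at most $d|S\setminus S_1|+1$ edges inside $S\setminus S_1$. Hence $i_H(S_1)\geq d|S_1|-\eps N-1$. All but $O(1)$ vertices of $S_1$ lie in the support of $u$, and $H$ has bounded degree. So (b) gives $|S_1|\leq2|V|\eps N$ for large $n$. The support of $u$ lies in $S_1\cup(V(C)\setminus S)$, and so has size at most $(2|V|+1)\eps N$. For small $\eps$ this contradicts Lemma~\ref{l:support}.
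\end{proof}

\begin{corollary}\label{c:cover}
For any $\Gamma\leq\Iso(\R^d)$ and any $\Gamma$-gain graph $G$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ has a $\Gamma$-symmetrically rigid $n$-fold cover for infinitely many $n$;
\item almost all simple covers of $G$ are $\Gamma$-symmetrically rigid;
\item $G$ has a spanning $(d,0)$-tight subgraph and $\sum_ik(B_i)=k(\Gamma)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The number $d|P|+|E_1|$ is the rank of $G$ in the $(d,0)$-sparsity matroid. It is at most $d|V|$, with equality exactly when $G$ has a spanning tight subgraph. In that case $s\geq1$, so $\sum_ik(B_i)\geq k(\Gamma)$. Now compare the formula in Theorem~\ref{t:cover} with $dn|V|-k(\Gamma)$.
\end{proof}

\begin{example}
A connected $2d$-regular gain graph is a core. If its closed walks generate $\Gamma$, then almost all of its simple covers are rigid, whatever the group and the gains. This applies to every connected periodic net of coordination number $2d$, with fixed lattice. It also applies to the two-vertex quotient of Bottema's mechanism \cite[Section 4]{DGKN}, which is itself flexible. For the trivial group and a single vertex with $d$ loops, the simple covers are contiguous with uniformly random $2d$-regular graphs \cite{GJKW}, so the latter are rigid with high probability.
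\end{example}

\section{Probabilities for tight quotient graphs}\label{s:prob}

Now let $d\geq3$, let $\Gamma\leq O(d)$ be finite, and put $\Sigma=\Gamma$ and $k=k(\Gamma)$. For $0\leq j\leq D$, let $\mathcal T_n^j$ be the set of simple graphs on $[n]$ that are \emph{$(d,j)$-tight}: they have $dn-j$ edges, and $i(X)\leq d|X|-j$ whenever $|X|\geq d$. A simple graph with $dn-k$ edges can have a rigid gain map only if it belongs to $\mathcal T_n^k$ \cite[Section 2]{DGKN}. A \emph{switching} chooses $\sigma_v\in\Gamma$ for each vertex and replaces the gain of $(a,b,\gamma)$ by $\sigma_a^{-1}\gamma\sigma_b$.

\begin{theorem}\label{t:tight}
There is $c>0$ such that, for each $\eps>0$, all but a proportion $o(1)$ of the graphs $G\in\mathcal T_n^k$ have the following properties.
\begin{enumerate}[(i)]
\item If a gain map on $G$ is not $\Gamma$-symmetrically rigid, then there are a proper subgroup $\Lambda<\Gamma$, a set $X$ of at least $n/6$ vertices, and a switching after which at least $d|X|-\eps n$ edges inside $X$ have gains in $\Lambda$.
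\item $\mathbb P(G,\Gamma)\geq1-e^{-cn}$.
\end{enumerate}
\end{theorem}

We first describe a typical tight graph. Fix a small $\rho>0$, and then $\eps>0$ small in terms of $\rho$. Call a vertex set $X$ \emph{dense} if $|X|\geq\rho n/2$ and $i(X)\geq d|X|-\eps n$. Call a graph \emph{good} if:
\begin{enumerate}[(G1)]
\item it is $\rho$-thin and has maximum degree at most $\sqrt n$;
\item it has no dense set of size less than $n/6$, and at most $e^{0.9t}$ dense sets of each size $t$;
\item it has no two disjoint dense sets.
\end{enumerate}
Deleting edges from a good graph leaves a good graph.

\begin{lemma}\label{l:good0}
All but a proportion $o(1)$ of the graphs in $\mathcal T_n^0$ are good.
\end{lemma}

\begin{proof}
For large $n$, the members of $\mathcal T_n^0$ are the bases of a matroid on $E(K_n)$ whose automorphism group is transitive. The basis generating polynomial of a matroid is log-concave on the positive orthant \cite{AOV,BH}. Comparing its logarithm with the tangent plane at the all-ones vector, and using homogeneity, we obtain
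\begin{equation}\label{e:moment}
\mathbb E\prod_{e\in G}z_e\leq\bar z^{\,dn}
\end{equation}
for a uniformly random $G\in\mathcal T_n^0$ and any positive weights $z_e$ with mean $\bar z$. We use \eqref{e:moment} with Markov's inequality. Weights that we do not specify are equal to $1$.

Weight $2$ on the edges at a vertex gives the degree bound. Weight $n/t$ inside a $t$-set $X$ gives $\mathbb P(i(X)\geq l)\leq e^{dt}(t/n)^l$. So $G$ fails to be $\rho$-thin with probability at most $\sum_{t\leq\rho n}(e^{d+1}(t/n)^{0.1})^t=o(1)$. This proves (G1).

Let $h$ be the binary entropy function, with natural logarithms. Weight $1+1/x$ inside a set of size $xn$ has $\bar z\leq1+x$. So the expected number of dense sets of this size is at most $e^{(f(x)+o_\eps)n}$, where
\[
f(x)=h(x)-d\big(x\ln(1/x)-(1-x)\ln(1+x)\big).
\]
The expression in brackets is non-negative. Using $d\geq3$, $-(1-x)\ln(1-x)\leq x-x^2/2$ and $\ln(1+x)\leq x$, we get
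\[
f(x)/x\leq2\ln x+4-3.5x .
\]
The right side is less than $-0.16$ for $x\leq1/6$. Its maximum, at $x=4/7$, is less than $0.89$. This proves (G2).

Finally, consider disjoint sets of sizes $xn$ and $yn$, with $x,y\geq1/6$, and put $w=x+y$. If both are dense, then sparsity allows at most $2\eps n$ edges between them. Use weights $(1+w)/x$ and $(1+w)/y$ inside the two sets, and weight $\eps$ between them. Then $\bar z\leq1+w+\eps+o(1)$. The expected number of such pairs of dense sets is at most
\[
\exp\big(n\,(f(w)-(d-1)\,w\,h(x/w)+o_\eps)\big).
\]
Since $h(x/w)\geq h(1/6)>0.45$ and $f(w)<0.89w$, this is exponentially small. So (G3) holds.
\end{proof}

\begin{lemma}\label{l:good}
All but a proportion $o(1)$ of the graphs in $\mathcal T_n^k$ are good.
\end{lemma}

\begin{proof}
Let $G\in\mathcal T_n^j$ be good, with $j<k$. Consider the sets $X$ with $|X|\geq d$ and $i(X)=d|X|-j$. They have size greater than $\rho n$. Indeed, a smaller set has $d|X|-i(X)\geq D$, by simplicity if $|X|=d$ and by thinness if $|X|>d$. By (G3) and the degree bound, any two of these sets share at least $d$ vertices. Supermodularity of $i$ then shows that they are closed under intersection. The smallest one spans $\Omega(n)$ edges, and deleting any of these edges gives a good member of $\mathcal T_n^{j+1}$.

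So from each good graph in $\mathcal T_n^0$ we reach $\Omega(n^k)$ members of $\mathcal T_n^k$ by deleting $k$ edges. Each is reached from $O(n^{2k})$ graphs. By Lemma~\ref{l:good0}, $|\mathcal T_n^k|=\Omega(n^{-k}|\mathcal T_n^0|)$. Conversely, adding any $k$ new edges to a member of $\mathcal T_n^k$ that is not good gives a member of $\mathcal T_n^0$ that is not good. There are $\Omega(n^{2k})$ ways to do this, and each result arises $O(n^k)$ times. So only $o(n^{-k}|\mathcal T_n^0|)$ members of $\mathcal T_n^k$ are not good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tight}]
We may assume that $\eps$ is small. Start from $K_d$, add each further vertex with $d$ earlier neighbours, and then add any $D-k$ edges. This construction shows that $|\mathcal T_n^k|\geq n^{dn}e^{-O(n)}$. So all but a proportion $o(1)$ of $\mathcal T_n^k$ satisfy the conclusion of Theorem~\ref{t:structure} and are good. Let $G$ be such a graph.

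Suppose that a gain map on $G$ is not rigid. Since $G$ has $dn-k$ edges, it contains a circuit $C$, and $|V(C)|>\rho n$. Tightness gives $\rank C=|C|-1<d|V(C)|-k$. So $C$ has a flex $u$ that agrees on $V(C)$ with no $\Gamma$-invariant Killing field. Take $S$, $I$ and the fields $\xi_v$ from Theorem~\ref{t:structure}, and partition $S$ according to the $\Gamma$-orbit of $\xi_v$.

No edge of $I$ joins different classes. For a class $X$, let $I(X)$ be the set of edges of $I$ inside it. The numbers $d|X|-|I(X)|$ are non-negative, and their sum is at most $\eps n$. By thinness, the classes of size at most $\rho n$ contain at most $\eps n$ vertices in total. Every larger class is dense. By (G2) and (G3), there is exactly one larger class $X$, and $|X|\geq n/6$. It contains all but $2\eps n$ vertices of $V(C)$.

Let $\xi$ be a field in the orbit belonging to $X$, and let $\Lambda$ be its stabiliser. If $\Lambda=\Gamma$, then subtracting the trivial flex given by $\xi$ leaves a flex of $C$ whose support in $V(C)$ is non-empty and has size at most $2\eps n$. This contradicts Lemma~\ref{l:support}. So $\Lambda$ is proper. Write $\xi_v=\sigma_v\xi$ for $v\in X$. Switching by the $\sigma_v$ puts the gains of all edges of $I(X)$ in $\Lambda$, which proves (i).

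For (ii), fix a subgroup $\Lambda$ of index $r\geq2$ and a dense set $X$ of size $t\geq n/6$. There are $r^t$ choices for the cosets $\sigma_v\Lambda$, $v\in X$. For each choice, the switched gains of a random gain map lie in $\Lambda$ independently, with probability $1/r$. The set $X$ spans at most $dt$ edges. So the probability that it witnesses (i) for $\Lambda$ is at most $r^{-(d-1)t}e^{o_\eps n}\leq4^{-t}e^{o_\eps n}$. By (G2) there are at most $e^{0.9t}$ choices for $X$, and $\ln4>1.38$. Summing over $t$ and $\Lambda$ proves (ii).
\end{proof}

\end{document}
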